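\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\uto}{\rightrightarrows}

\begin{document}

\title[A short proof of current large deviations]
{A short proof of the large deviation principle for the empirical
current of the symmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the large deviation principle
of Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim for the
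empirical current and density of the symmetric simple exclusion
process, in any dimension and in the weak topology of signed measures.
One estimate, obtained from Doob's inequality and time reversal, yields
both compactness and local equilibrium. The upper and the lower bound
then follow from one proposition, proved by choosing a single
trajectory for each size of the system. We also deduce the large
deviations of the mean current over a long time interval.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

On the diffusive scale a lattice gas is described by two fields, the
density of particles and their current. The probability that these
fields leave the hydrodynamic evolution is the starting point of the
macroscopic theory of fluctuations. For the density, its exponential
asymptotics goes back to Kipnis, Olla and Varadhan \cite{kov} and to
Donsker and Varadhan \cite{dv}. The current was added by Bertini,
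De Sole, Gabrielli, Jona-Lasinio and Landim \cite{bdgjl}. For the
symmetric simple exclusion process on a torus with $N^d$ sites, their
theorem says that the integrated current and the density follow a
solution $(\mb W,\pi)$ of the continuity equation with probability
roughly
\begin{equation*}
\exp\Big\{ -\frac{N^d}{2} \int_0^T\!dt \int_{\bb T^d}\!du\;
\frac{|\partial_t \mb W + \frac12\nabla\pi|^2}{\pi(1-\pi)} \Big\}\;.
\end{equation*}
From this they obtain the cost of an atypical mean current over a long
time, confirming for this model the additivity principle of Bodineau
and Derrida \cite{bd}.

The proof in \cite{bdgjl} is written as a modification of the one for
the density in \cite{kov} and \cite[Chapter~10]{kl}. From there it takes
the super-exponential replacement lemma, which rests on the one-block
and two-blocks estimates, the hydrodynamic limit of the weakly
asymmetric process, and a minimax argument. It adds estimates for
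exponential tightness and for the continuity equation. Paths of finite
cost are then approximated in two steps, as in \cite{bdgjl3}; the second
step needs the stability of a nonlinear equation with respect to the
external field. Farfan, Landim and Mourragui \cite{flm} used this
regularization of the field to simplify the lower bound for models
whose rate function is not convex. Bertini, Gabrielli and Landim
\cite[\S 2]{bgl} later pointed out that the proof of tightness of the
current in \cite{bdgjl} is incomplete, and repaired it in a different
topology, that of a Sobolev space of negative order.

Here we prove the theorem, in its original topology, without any of
these results. The argument has three steps.

\smallskip
(i) We apply Doob's inequality to the process and to its time reversal,
and take a union bound over all choices of a sign on each bond. Outside
an event of probability $e^{-aN^d}$, with $a$ as large as we wish, two
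bounds then hold in \emph{total variation}. The current is H\"older
continuous in time, and the time integral of
$[\eta(x)-\eta(x+z)]^2$ is Lipschitz continuous in $z/N$, down to
$|z|=1$. The first bound gives compactness and the continuity equation,
and the second gives local equilibrium.

(ii) An event which is not too unlikely contains a trajectory which
obeys these bounds and on which none of a long list of exponential
martingales is too large. Following one such trajectory for each $N$,
we get both the upper bound and the law of large numbers needed for the
lower bound.

(iii) A path of finite cost is regularized by the explicit formula
$(1-\epsilon)\,\kappa*\mb W$, where $\kappa$ is a mollifier at scale
$\epsilon^2$.
\smallskip

Apart from textbook analysis, we use only Doob's inequality and the
exponential martingales of a finite Markov chain.

Several of the underlying ideas are well known. Exponential tilting, the
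Riesz representation of the rate function, and regularization by
convexity come from \cite{kov,kl,bdgjl}. The combination of a forward and
a backward martingale is due to Lyons and Zheng \cite{lz}. It is a
standard way to prove tightness, and bounds of Kipnis--Varadhan type
\cite{kv}; see \cite{gyz} for a recent application to exclusion
processes. Moving one site along a lattice path is the idea of the
two-blocks estimate \cite{gpv,kov}, and such telescoping sums have been
used to prove replacement lemmas directly, for instance in
\cite{gjs,jm}. Deducing the law of large numbers for the tilted measure
from an upper bound is the mechanism of the G\"artner--Ellis theorem
\cite[\S 2.3]{dz}. What we add is the total variation estimate in (i),
the common treatment of the two bounds in (ii), and the one-step form
of (iii). The price is generality: we use that the uniform measure is
reversible and that the mobility is quadratic and concave. We do not
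discuss the other models considered in \cite{bdgjl}.

\section{Notation and results}
\label{sec:results}

Let $N\ge3$, $\bb T^d_N=(\bb Z/N\bb Z)^d$ and
$\bb T^d=(\bb R/\bb Z)^d$. A \emph{bond} is one of the $dN^d$ pairs
$b=\{x,x+e_j\}$, with $x\in\bb T^d_N$ and $1\le j\le d$. For
$\eta\in\mc X_N=\{0,1\}^{\bb T^d_N}$, let $\sigma^b\eta$ be the
configuration in which the values at the two ends of $b$ are exchanged.
The symmetric simple exclusion process $\eta_t$ has generator
\begin{equation*}
(L_Nf)(\eta)\;=\;\frac{N^2}{2}\sum_b\,[f(\sigma^b\eta)-f(\eta)]\;.
\end{equation*}
We write $\bb P^N_\eta$ for its law starting from $\eta$. Since the
rates are symmetric, the uniform probability $\nu$ on $\mc X_N$ is
reversible.

Let $\mc M_d$ be the space of finite $\bb R^d$-valued measures on
$\bb T^d$, and $\mc F$ the set of measurable functions from $\bb T^d$ to
$[0,1]$. Both carry the weak topology, defined by the pairing
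$\<\cdot,\cdot\>$ with continuous functions. On $\mc F$ it coincides
with the weak topology of $L^2$, and $\mc F$ is compact. We denote by
$\|\cdot\|$ the total variation norm, summed over the components for a
vector-valued measure.

Let $W^{x,x+e_j}_t$ be the number of jumps from $x$ to $x+e_j$ up to
time $t$, minus the number of jumps in the opposite direction. The
empirical current and the empirical density are
\begin{equation*}
\mb W^N_t\;=\;\frac1{N^{d+1}}\sum_{j,x}W^{x,x+e_j}_t\,e_j\,\delta_{x/N}\;,
\qquad \pi^N_t(u)\;=\;\eta_t(\lfloor Nu\rfloor)\;.
\end{equation*}
For $T>0$, we regard $X^N=(\mb W^N,\pi^N)$ as an element of
$\mc D=D([0,T],\mc M_d\times\mc F)$, with the Skorohod topology.

Throughout, $\gamma\in C^2(\bb T^d)$ is a profile with $0<\gamma<1$, and
$\eta^N\in\mc X_N$ are configurations whose empirical densities converge
to $\gamma$ in $\mc F$. We abbreviate $\bb P^N=\bb P^N_{\eta^N}$. Let
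$\mf A_\gamma$ be the set of continuous paths $X=(\mb W,\pi)\in\mc D$
with $\mb W_0=0$ and
\begin{equation}
\label{ce}
\<\pi_t,f\>\;=\;\<\gamma,f\>+\<\mb W_t,\nabla f\>\;,
\qquad t\in[0,T]\,,\quad f\in C^1(\bb T^d)\;.
\end{equation}
By the uniform boundedness principle, $\sup_t\|\mb W_t\|<\infty$ for
each such path. Set $\chi(p)=p(1-p)$ and
$\mc C=C^1([0,T]\times\bb T^d;\bb R^d)$. For $\mb F\in\mc C$, define
\begin{align*}
\ell_{\mb F}(X)&\;=\;\<\mb W_T,\mb F_T\>
-\int_0^T\!dt\,\<\mb W_t,\partial_t\mb F_t\>
-\frac12\int_0^T\!dt\,\<\pi_t,\nabla\cdot\mb F_t\>\;,\\
J_{\mb F}(X)&\;=\;\ell_{\mb F}(X)
-\frac12\int_0^T\!dt\,\<\chi(\pi_t),|\mb F_t|^2\>\;.
\end{align*}
The rate function $I=I_{[0,T]}$ is
\begin{equation*}
I(X)\;=\;
\begin{cases}
\sup_{\mb F\in\mc C}J_{\mb F}(X)&\text{if $X\in\mf A_\gamma$}\;,\\
+\infty&\text{otherwise}\;.
\end{cases}
\end{equation*}
The following is the main theorem of \cite{bdgjl}.

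\begin{theorem}
\label{t:main}
For every $T>0$, every closed $C\subset\mc D$ and every open
$O\subset\mc D$,
\begin{align*}
\varlimsup_{N\to\infty}\frac1{N^d}\log\bb P^N[X^N\in C]
&\;\le\;-\inf_{C}I\;,\\
\varliminf_{N\to\infty}\frac1{N^d}\log\bb P^N[X^N\in O]
&\;\ge\;-\inf_{O}I\;.
\end{align*}
\end{theorem}

\begin{remark}
\label{r:top}
Write $(\mb W^n,\pi^n)\uto(\mb W,\pi)$ if, for all continuous $\mb H$
and $f$, $\<\mb W^n_t,\mb H\>\to\<\mb W_t,\mb H\>$ and
$\<\pi^n_t,f\>\to\<\pi_t,f\>$ uniformly in $t\in[0,T]$. This implies
convergence in $\mc D$, with the identity as time change. The proof of
Theorem~\ref{t:main} uses nothing else about the topology. In
particular it does not matter that $\mc M_d$ is not metrizable; see
\cite{ja} for the Skorohod topology in that setting.
\end{remark}

The second result of \cite{bdgjl} on this model concerns the mean
current $\mb W^N_T/T$. Let $m=\int\gamma\,du$. If
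$\mb J=\mb j\,du\in\mc M_d$ and $\nabla\cdot\mb j=0$ in the sense of
distributions, set
\begin{equation}
\label{U}
U_m(\mb J)\;=\;\inf_\rho\;\frac12\int_{\bb T^d}\!du\;
\frac{|\mb j+\frac12\nabla\rho|^2}{\chi(\rho)}\;,
\end{equation}
where $\rho$ ranges over the profiles in $C^2(\bb T^d)$ with $0<\rho<1$
and $\int\rho\,du=m$. For all other $\mb J$, set $U_m(\mb J)=+\infty$.

\begin{theorem}
\label{t:long}
For every closed $C\subset\mc M_d$ and every open $O\subset\mc M_d$,
\begin{align*}
\varlimsup_{T\to\infty}\varlimsup_{N\to\infty}\frac1{TN^d}
\log\bb P^N[\mb W^N_T/T\in C]&\;\le\;-\inf_CU_m\;,\\
\varliminf_{T\to\infty}\varliminf_{N\to\infty}\frac1{TN^d}
\log\bb P^N[\mb W^N_T/T\in O]&\;\ge\;-\inf_OU_m\;.
\end{align*}
\end{theorem}

\section{Large deviations on a fixed time interval}
\label{sec:fixed}

This section contains the proof of Theorem~\ref{t:main}. Call a family
of functions $g_b:\mc X_N\to\bb R$, indexed by the bonds, \emph{odd} if
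$g_b(\sigma^b\eta)=-g_b(\eta)$ for all $b$ and $\eta$. Let $S_b$ be the
set of times at which a particle crosses $b$. If $\varphi_b(t,\cdot)$ is
an odd family, continuous in $t$, then for any initial law
\begin{equation}
\label{mart}
\exp\sum_b\Big\{\sum_{s\in S_b\cap(0,t]}\varphi_b(s,\eta_{s-})
-\frac{N^2}2\int_0^t\!ds\,\big[e^{\varphi_b(s,\eta_s)}-1\big]\Big\}
\end{equation}
is a martingale with mean one. It is the likelihood ratio of the chain
with rates $(N^2/2)e^{\varphi_b}$ with respect to ours; see e.g.\
\cite[Appendix~1]{kl}.

\subsection{An a priori estimate}

For an odd family $g$ and $s\le t$, let
\begin{equation*}
A_{s,t}=\frac1{N^{d+1}}\sum_b\sum_{r\in S_b\cap(s,t]}g_b(\eta_{r-})\;,
\qquad
D_{s,t}=\frac{N}{2N^d}\sum_b\int_s^t\!dr\,g_b(\eta_r)\;.
\end{equation*}
The process $D$ is the compensator of $A$. Time reversal changes the
sign of $A$ but not that of $D$, and this allows us to bound each of
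them separately.

\begin{lemma}
\label{l:fb}
Let $g$ be an odd family with $|g_b|\le1$. For all $s\ge0$,
$h\ge N^{-2}$ and $R>0$,
\begin{equation*}
\bb P^N\Big[\sup_{s\le t\le s+h}\big(|A_{s,t}|+|D_{s,t}|\big)
>2R\sqrt h\,\Big]\;\le\;4\cdot2^{N^d}\,e^{-(R-d/2)N^d}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Since $\nu(\eta^N)=2^{-N^d}$, at the cost of the factor $2^{N^d}$ we may
start the process from $\nu$, and then take $s=0$. Use \eqref{mart} with
$\varphi_b=\pm g_b/(N\sqrt h)$. As $e^y-1\le y+y^2$ for $|y|\le1$, the
martingale at time $t\le h$ is at least
\begin{equation*}
\exp\big\{N^d\big[\pm h^{-1/2}(A-D)_{0,t}-d/2\big]\big\}\;.
\end{equation*}
By Doob's inequality, $\sup_{t\le h}|(A-D)_{0,t}|\le R\sqrt h$ except
with probability at most $2e^{-(R-d/2)N^d}$.

Reversing time on $[0,h]$ preserves the law of the process. It turns a
jump from $\eta$ to $\sigma^b\eta$ into a jump from $\sigma^b\eta$ to
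$\eta$. Because $g$ is odd, it therefore turns $(A-D)_{0,h-t}$ into
$-(A+D)_{t,h}$ whenever $t$ is not a jump time. Hence
$\sup_{t\le h}|(A+D)_{t,h}|\le R\sqrt h$, with the same bound on the
exceptional probability. To conclude, note that
$(A+D)_{0,t}=(A+D)_{0,h}-(A+D)_{t,h}$ and that
$|A|+|D|=\max\{|A-D|,|A+D|\}$.
\end{proof}

For $z\in\bb T^d_N$, consider the measure
\begin{equation*}
\Gamma^z_t\;=\;\frac1{N^d}\sum_x\delta_{x/N}\int_0^t\!ds\;
\frac12\,[\eta_s(x)-\eta_s(x+z)]^2\;.
\end{equation*}
Let $\Omega_N(K)$ be the event that, for all $0\le s\le t\le T$,
\begin{align}
\|\mb W^N_t-\mb W^N_s\|&\;\le\;K\,(t-s+2/N)^{1/2}\;,\label{hol}\\
\|\Gamma^z_t-\Gamma^{z+e_j}_t\|&\;\le\;K/N
\qquad\text{for all $z$, $j$ with $z\ne0$ and $z+e_j\ne0$}\;.\label{lip}
\end{align}

\begin{proposition}
\label{p:good}
For each $a>0$ there is $K$ such that
$\bb P^N[\Omega_N(K)^c]\le e^{-aN^d}$ for all $N$.
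\end{proposition}

\begin{proof}
Choose signs $\tau_b=\pm1$. The family
\begin{equation*}
g_b(\eta)=\tau_b\,[\eta(x)-\eta(x+e_j)]\;,\qquad b=\{x,x+e_j\}\;,
\end{equation*}
is odd, and the maximum of $A_{s,t}$ over the signs is
$\|\mb W^N_t-\mb W^N_s\|$. Next, fix $z$ and $j$ as in \eqref{lip}. For
$b=\{x+z,x+z+e_j\}$ set
\begin{equation*}
g_b(\eta)=\tau_b\,\big\{[\eta(x)-\eta(x+z)]^2
-[\eta(x)-\eta(x+z+e_j)]^2\big\}\;,
\end{equation*}
and set $g_b=0$ on the bonds not parallel to $e_j$. This family is odd
because $x\notin b$, and the maximum of $D_{0,t}$ over the signs is
$N\|\Gamma^z_t-\Gamma^{z+e_j}_t\|$.

Apply Lemma~\ref{l:fb} to all these families, of which there are at most
$(1+dN^d)2^{dN^d}$, and to all intervals in $[0,T+1]$ with endpoints in
$N^{-1}\bb Z$. The exceptional probabilities add up to at most
$e^{(c-R)N^d}$, where $c$ depends only on $d$ and $T$. Take $R=c+a$.
Each $[s,t]\subset[0,T]$ lies in one of these intervals of length at
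most $t-s+2/N$. So \eqref{hol} and \eqref{lip} hold outside the
exceptional events, with $K=4R\sqrt{T+1}$.
\end{proof}

\subsection{The exponential martingales}

For $\mb F\in\mc C$, let $Z^{\mb F}_N$ be the value at time $T$ of
\eqref{mart} with
\begin{equation}
\label{phi}
\varphi_b(t,\eta)=N^{-1}F_j(t,x/N)\,[\eta(x)-\eta(x+e_j)]\;,
\qquad b=\{x,x+e_j\}\;.
\end{equation}
For $f\in C^1([0,T]\times\bb T^d)$, let
\begin{equation}
\label{Gf}
\begin{split}
\Gamma^z(f)&\;=\;\frac1{N^d}\sum_x\int_0^T\!dt\;f(t,x/N)\,
\frac12\,[\eta_t(x)-\eta_t(x+z)]^2\\
&\;=\;\<\Gamma^z_T,f_T\>-\int_0^T\!dt\,\<\Gamma^z_t,\partial_tf_t\>\;.
\end{split}
\end{equation}
In \eqref{mart}, integrate the sum over the jumps by parts in time,
expand $e^{\varphi_b}-1=\varphi_b+\varphi_b^2/2+O(N^{-3})$, and sum the
linear term by parts in $x$. The result is
\begin{equation}
\label{logZ}
\frac1{N^d}\log Z^{\mb F}_N\;=\;\ell_{\mb F}(X^N)
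-\frac12\sum_{j=1}^d\Gamma^{e_j}(F_j^2)+o(1)\;,
\end{equation}
with an error which vanishes uniformly over the trajectories. The next
statement is deterministic.

\begin{lemma}
\label{l:det}
Fix $K$. For infinitely many $N$, let $\omega_N\in\Omega_N(K)$ be a
trajectory starting from $\eta^N$. Then there is $X\in\mf A_\gamma$ such
that, along a subsequence,
\begin{equation}
\label{conv}
X^N(\omega_N)\uto X\;,\qquad
\frac1{N^d}\log Z^{\mb G}_N(\omega_N)\to J_{\mb G}(X)
\quad\text{for every $\mb G\in\mc C$}\;.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hol} the measures $\mb W^N_t$ stay in a fixed ball of
$\mc M_d$, which is weakly compact and metrizable. Extract a subsequence
which converges at a countable dense set of times. By \eqref{hol} again,
$\<\mb W^N_t,\mb H\>$ converges uniformly in $t$ for each continuous
$\mb H$. The limit satisfies $\mb W_0=0$ and
$\|\mb W_t-\mb W_s\|\le K|t-s|^{1/2}$.

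For $f\in C^1(\bb T^d)$, conservation of particles gives
\begin{equation*}
\frac1{N^d}\sum_xf(x/N)\,[\eta_t(x)-\eta^N(x)]
\;=\;\<\mb W^N_t,\nabla_Nf\>\;,
\end{equation*}
where $\nabla_Nf$ has components $N[f(\cdot+e_j/N)-f]$ and converges
uniformly to $\nabla f$. Thus $\<\pi^N_t,f\>$ converges, uniformly in
$t$, to the right hand side of \eqref{ce}. Since $\mc F$ is compact and
$C^1(\bb T^d)$ is dense in $C(\bb T^d)$, we obtain
$X^N\uto X=(\mb W,\pi)\in\mf A_\gamma$. By dominated convergence,
$\ell_{\mb G}(X^N)\to\ell_{\mb G}(X)$.

In view of \eqref{logZ}, it remains to show that for
$f\in C^1([0,T]\times\bb T^d)$
\begin{equation}
\label{loceq}
\Gamma^{e_j}(f)\;\longrightarrow\;\int_0^T\!dt\,\<\chi(\pi_t),f_t\>\;.
\end{equation}
Fix $0<\epsilon<1$ and let
$\Lambda=\{1,\dots,\lfloor\epsilon N\rfloor\}^d$. Each $z\in\Lambda$ is
reached from $e_j$ by at most $d\epsilon N$ steps in the positive
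coordinate directions, without visiting $0$. By \eqref{lip} and
\eqref{Gf}, $|\Gamma^{e_j}(f)-\Gamma^z(f)|\le c\,\epsilon$, where $c$
depends only on $d,T,K,f$. Averaging over $z\in\Lambda$, we get
\begin{equation*}
\Big|\,\Gamma^{e_j}(f)-\int_0^T\!dt\,\Big\<
\frac{\pi^N_t+\bar\pi^N_t}2-\pi^N_t\,\bar\pi^N_t\,,\,f_t\Big\>\Big|
\;\le\;c\,\epsilon+o(1)\;,
\end{equation*}
where $\bar\pi^N_t(u)=|\Lambda|^{-1}\sum_{z\in\Lambda}\pi^N_t(u+z/N)$.
This is the mean of $\pi^N_t$ over a cube which differs from
$u+[0,\epsilon]^d$ by a set of volume $O(1/N)$. It therefore converges
pointwise, and so strongly in $L^2$, to the mean $\bar\pi_t(u)$ of
$\pi_t$ over $u+[0,\epsilon]^d$. Since $\pi^N_t\to\pi_t$ weakly in
$L^2$, the integral above converges to the same expression with
$\pi,\bar\pi$ in place of $\pi^N,\bar\pi^N$. Finally
$\bar\pi_t\to\pi_t$ in $L^2$ as $\epsilon\to0$, and \eqref{loceq}
follows.
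\end{proof}

\subsection{The upper bound}

Let $\bb Q^N_{\mb F}$ be the probability with density $Z^{\mb F}_N$ with
respect to $\bb P^N$. We shall use the next proposition with $\mb F=0$
for the upper bound, and with $a=0$ for the lower bound.

\begin{proposition}
\label{p:pick}
Let $\mb F\in\mc C$ and $a\ge0$. Let $E_N$ be events such that
$\bb Q^N_{\mb F}[E_N]\ge\frac12e^{-aN^d}$ for infinitely many $N$. Then,
along a subsequence, there are trajectories $\omega_N\in E_N$ which
satisfy \eqref{conv} for some $X\in\mf A_\gamma$ with
\begin{equation*}
I(X)\;\le\;J_{\mb F}(X)+a\;.
\end{equation*}
\end{proposition}

\begin{proof}
With $\varphi_b$ as in \eqref{phi}, and a constant $c$ independent
of $N$,
\begin{equation*}
(Z^{\mb F}_N)^2\;=\;Z^{2\mb F}_N\exp\Big\{\frac{N^2}2\sum_b
\int_0^T\!dt\,\big[e^{\varphi_b(t,\eta_t)}-1\big]^2\Big\}
\;\le\;e^{cN^d}Z^{2\mb F}_N\;.
\end{equation*}
By the Cauchy--Schwarz inequality,
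$\bb Q^N_{\mb F}[E]^2\le e^{cN^d}\,\bb P^N[E]$ for every event $E$. So
Proposition~\ref{p:good} provides $K$ with
$\bb Q^N_{\mb F}[\Omega_N(K)^c]\le e^{-(a+1)N^d}$.

Let $\mb G_1,\mb G_2,\dots$ be dense in $\mc C$ for the $C^1$ norm. Each
ratio $Z^{\mb G_k}_N/Z^{\mb F}_N$ has mean one under $\bb Q^N_{\mb F}$.
By Markov's inequality,
\begin{equation*}
\bb Q^N_{\mb F}\Big[\max_{k\le N}Z^{\mb G_k}_N
>N^2e^{aN^d}Z^{\mb F}_N\Big]\;\le\;N^{-1}e^{-aN^d}\;.
\end{equation*}
For infinitely many $N$, this event and $\Omega_N(K)^c$ are together too
small to cover $E_N$. Choose $\omega_N\in E_N$, starting from $\eta^N$,
outside both of them, and apply Lemma~\ref{l:det}. In the limit we get
$J_{\mb G_k}(X)\le J_{\mb F}(X)+a$ for every $k$. Since
$\mb G\mapsto J_{\mb G}(X)$ is continuous on $\mc C$, the supremum of
the left hand side is $I(X)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:main}]
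Suppose that the upper limit in the statement exceeds $-a$.
Proposition~\ref{p:pick}, with $\mb F=0$ and $E_N=\{X^N\in C\}$, gives a
path $X$ with $I(X)\le a$ which is a limit of points of $C$. As $C$ is
closed, $\inf_CI\le a$.
\end{proof}

\subsection{The rate function}
\label{s:rate}

Let $X=(\mb W,\pi)\in\mf A_\gamma$. Denote by $\<\cdot,\cdot\>_\pi$ and
$\|\cdot\|_\pi$ the scalar product and the norm of the space
$L^2(\chi(\pi)\,dt\,du;\bb R^d)$, in which $\mc C$ is dense. We say that
$X$ is \emph{driven} by an element $\mb G$ of this space if
$\ell_{\mb F}(X)=\<\mb G,\mb F\>_\pi$ for all $\mb F\in\mc C$. In that
case, completing the square gives
\begin{equation}
\label{sq}
I(X)=\tfrac12\|\mb G\|_\pi^2\;,\qquad
I(X)-J_{\mb F}(X)=\tfrac12\|\mb G-\mb F\|_\pi^2\;.
\end{equation}
Moreover, the test fields $\psi(t)\mb H(u)$ show that, for all $t$ and
all $\mb H\in C^1(\bb T^d;\bb R^d)$,
\begin{equation}
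\label{fick}
\<\mb W_t,\mb H\>\;=\;\int_0^t\!ds\,\Big\{\tfrac12\<\pi_s,\nabla\cdot\mb H\>
+\<\chi(\pi_s)\mb G_s,\mb H\>\Big\}\;.
\end{equation}

Every path of finite cost is driven by some $\mb G$. Indeed, optimizing
over the multiples of $\mb F$ gives
$\ell_{\mb F}(X)^2\le2I(X)\|\mb F\|_\pi^2$, and the Riesz theorem
applies. By \eqref{sq} it follows that, for $\mb F\in\mc C$ and
$X\in\mf A_\gamma$,
\begin{equation}
\label{iff}
I(X)\le J_{\mb F}(X)\quad\Longleftrightarrow\quad
\text{$X$ is driven by $\mb F$}\;.
\end{equation}

For $p\in[0,1]$ and $\mb q\in\bb R^d$, let
\begin{equation*}
\mc L(p,\mb q)\;=\;\sup_{\mb v\in\bb R^d}
\big\{\mb q\cdot\mb v-\tfrac12\chi(p)|\mb v|^2\big\}\;.
\end{equation*}
This function is lower semi-continuous, and it is jointly convex because
$\chi$ is concave. It equals $|\mb q|^2/(2\chi(p))$ for $0<p<1$, and
$\mc L(p,\chi(p)\mb v)=\frac12\chi(p)|\mb v|^2$ for all $p$. So a path
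driven by $\mb G$ has cost
\begin{equation}
\label{IL}
I(X)\;=\;\int_0^T\!dt\int_{\bb T^d}\!du\;\mc L(\pi,\mb q)\;,
\qquad\mb q=\chi(\pi)\mb G\;.
\end{equation}
If $X\in\mf A_\gamma$, $\pi$ is bounded away from $0$ and $1$, and
$\partial_t\mb W$ and $\nabla\pi$ are square integrable, an integration
by parts shows that $X$ is driven by $\mb q/\chi(\pi)$, where
$\mb q=\partial_t\mb W+\frac12\nabla\pi$.

\begin{lemma}
\label{l:uniq}
A field $\mb F\in\mc C$ drives at most one path in $\mf A_\gamma$.
\end{lemma}

\begin{proof}
Given two such paths, set $\theta=\pi-\pi'$ and
$\mb r=[\chi(\pi)-\chi(\pi')]\mb F$, so that
$|\mb r|\le\|\mb F\|_\infty|\theta|$. By \eqref{ce} and \eqref{fick},
each Fourier coefficient of $\theta$ solves a linear differential
equation, whence
\begin{equation*}
\hat\theta_t(\xi)\;=\;-i\int_0^t\!ds\;e^{-|\xi|^2(t-s)/2}\,
\xi\cdot\hat{\mb r}_s(\xi)\;.
\end{equation*}
Since $|\xi|e^{-|\xi|^2t/2}\le t^{-1/2}$, Parseval's identity and
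Minkowski's inequality give
\begin{equation*}
\|\theta_t\|_2\;\le\;\|\mb F\|_\infty\int_0^t\!ds\;(t-s)^{-1/2}\,
\|\theta_s\|_2\;.
\end{equation*}
Choose $h>0$ with $2\|\mb F\|_\infty\sqrt h<1$. Taking the supremum over
$t$, we find that $\theta$ vanishes on $[0,h]$, then on $[h,2h]$, and so
on. By \eqref{fick} the currents agree as well.
\end{proof}

\begin{lemma}
\label{l:dense}
If $I(X)<\infty$, there are paths $X^\epsilon\in\mf A_\gamma$, driven by
fields in $\mc C$, such that $X^\epsilon\uto X$ and
$I(X^\epsilon)\le I(X)+O(\epsilon)$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
Let $\mb q$ be as in \eqref{IL}. For $t<0$ set $\mb W_t=0$,
$\pi_t=\gamma$ and $\mb q_t=\frac12\nabla\gamma$. By \eqref{ce} and
\eqref{fick}, as distributions on $(-\infty,T)\times\bb T^d$,
\begin{equation*}
\pi=\gamma-\nabla\cdot\mb W\;,\qquad
\partial_t\mb W+\tfrac12\nabla\pi=\mb q\;.
\end{equation*}
Let $\kappa$ be a smooth probability density with compact support in
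$(0,\epsilon^2)^{1+d}$, and let $*$ denote convolution in time and
space. Define $X^\epsilon$ on $[0,T]$ by
\begin{equation*}
\mb W^\epsilon=(1-\epsilon)\,\kappa*\mb W\;,\qquad
\pi^\epsilon=\gamma-\nabla\cdot\mb W^\epsilon\;.
\end{equation*}
Then $\mb W^\epsilon$ is smooth, $\mb W^\epsilon_0=0$, and
$\pi^\epsilon$ is of class $C^2$. With
$\gamma^\epsilon=\kappa*\gamma+(\gamma-\kappa*\gamma)/\epsilon$ and
$\mb q^\epsilon=\partial_t\mb W^\epsilon+\frac12\nabla\pi^\epsilon$, we
have
\begin{equation}
\label{mix}
(\pi^\epsilon,\mb q^\epsilon)\;=\;(1-\epsilon)\,\kappa*(\pi,\mb q)
+\epsilon\,(\gamma^\epsilon,\tfrac12\nabla\gamma^\epsilon)\;.
\end{equation}
As $\gamma\in C^2$, the $C^1$ norm of $\gamma-\kappa*\gamma$ is
$O(\epsilon^2)$, so $\gamma^\epsilon\to\gamma$ in $C^1$. For small
$\epsilon$, \eqref{mix} then shows that $\pi^\epsilon$ is bounded away
from $0$ and $1$. Hence $X^\epsilon$ belongs to $\mf A_\gamma$ and is
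driven by $\mb q^\epsilon/\chi(\pi^\epsilon)\in\mc C$. By \eqref{IL},
\eqref{mix} and Jensen's inequality,
\begin{equation*}
I(X^\epsilon)\le\int_{-\epsilon^2}^T\!dt\int_{\bb T^d}\!du\,\mc L(\pi,\mb q)
+\epsilon\,T\int_{\bb T^d}\!du\,
\mc L(\gamma^\epsilon,\tfrac12\nabla\gamma^\epsilon)
=I(X)+O(\epsilon)\;.
\end{equation*}
Finally, $\<(\kappa*\mb W)_t,\mb H\>$ is an average of
$\<\mb W_{t-s},\mb H(\cdot+v)\>$ over small $s$ and $v$. It converges to
$\<\mb W_t,\mb H\>$ uniformly in $t$, because $\sup_t\|\mb W_t\|<\infty$
and both $\mb H$ and $t\mapsto\<\mb W_t,\mb H\>$ are uniformly
continuous. The same applies to $\kappa*\pi$, so $X^\epsilon\uto X$.
\end{proof}

\subsection{The lower bound}

Let $X\in O$ have finite cost. We must show that the lower limit in
Theorem~\ref{t:main} is at least $-I(X)$. By Lemma~\ref{l:dense} we may
assume that $X$ is driven by some $\mb F\in\mc C$, so that
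$J_{\mb F}(X)=I(X)$. Fix $\delta>0$ and let
\begin{equation*}
B_N\;=\;\big\{X^N\in O\,,\;Z^{\mb F}_N\le e^{[I(X)+\delta]N^d}\big\}\;.
\end{equation*}
Suppose that $\bb Q^N_{\mb F}[B_N^c]\ge1/2$ for infinitely many $N$.
Proposition~\ref{p:pick}, with $a=0$, gives trajectories
$\omega_N\notin B_N$ which satisfy \eqref{conv} with a limit $X'$ such
that $I(X')\le J_{\mb F}(X')$. By \eqref{iff} and Lemma~\ref{l:uniq},
$X'=X$. But then \eqref{conv} forces $\omega_N\in B_N$ for large $N$, a
contradiction. Therefore, for all large $N$,
\begin{equation*}
\tfrac12\;\le\;\bb Q^N_{\mb F}[B_N]\;\le\;
e^{[I(X)+\delta]N^d}\,\bb P^N[X^N\in O]\;.
\end{equation*}
Since $\delta$ is arbitrary, Theorem~\ref{t:main} is proved. \qed

\section{The mean current on a long time interval}
\label{sec:long}

We now deduce Theorem~\ref{t:long}. As in \cite{bl6,bdgjl}, the point is
that averaging a path over time lowers its cost, by the concavity of
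$\chi$. Applied directly to the functionals $J_{\mb F}$, this makes the
subadditivity and $\Gamma$-convergence arguments of \cite[\S 4]{bdgjl}
unnecessary for the present model. For $E\subset\mc M_d$, let
\begin{equation*}
\Phi_T(E)\;=\;T^{-1}\inf\big\{I_{[0,T]}(X)\,:\,\mb W_T/T\in E\big\}\;.
\end{equation*}
The map $X\mapsto\mb W_T$ is continuous on $\mc D$, since time changes
fix $T$. So Theorem~\ref{t:long} follows from Theorem~\ref{t:main} and
the next two lemmas.

\begin{lemma}
If $O\subset\mc M_d$ is open, then
$\varlimsup_{T\to\infty}\Phi_T(O)\le\inf_OU_m$.
\end{lemma}

\begin{proof}
Let $\mb j\,du\in O$ be divergence free, and let $\rho$ be a profile
admissible in \eqref{U} for which the integral is finite. Then
$\mb j\in L^2$. As $\gamma-\rho$ has mean zero, there is $\mb w\in L^2$
with $\nabla\cdot\mb w=\gamma-\rho$. The path
\begin{equation*}
\mb W_t=[\,t\,\mb j+(t\wedge1)\,\mb w\,]\,du\;,\qquad
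\pi_t=\gamma+(t\wedge1)(\rho-\gamma)
\end{equation*}
belongs to $\mf A_\gamma$, and $\mb W_T/T\in O$ for large $T$. By
\eqref{IL}, its cost for $T\ge1$ is a finite constant plus
$(T-1)\int\mc L(\rho,\mb j+\frac12\nabla\rho)\,du$. Divide by $T$, let
$T\to\infty$, and optimize over $\rho$ and $\mb j$.
\end{proof}

\begin{lemma}
If $C\subset\mc M_d$ is closed, then
$\varliminf_{T\to\infty}\Phi_T(C)\ge\inf_CU_m$.
\end{lemma}

\begin{proof}
Let $a$ exceed the lower limit. There are times $T_n\to\infty$ and paths
$(\mb W^n,\pi^n)$ on $[0,T_n]$, of cost at most $aT_n$, such that
$\mb J^n=\mb W^n_{T_n}/T_n\in C$. The time average $\rho^n$ of $\pi^n$
has mass $m$ by \eqref{ce}. For a time independent field
$\mb H\in C^1(\bb T^d;\bb R^d)$, the bound $J_{\mb H}\le I$ and the
concavity of $\chi$ give
\begin{equation}
\label{stat}
\<\mb J^n,\mb H\>-\tfrac12\<\rho^n,\nabla\cdot\mb H\>
-\tfrac12\<\chi(\rho^n),|\mb H|^2\>\;\le\;a\;.
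\end{equation}
Moreover, \eqref{ce} gives $|\<\mb J^n,\nabla f\>|\le\|f\|_2/T_n$.

By Fourier series, a smooth field with $\|\mb H\|_2\le1$ splits into
smooth parts as $\mb H=\mb E+\nabla f$, with $\nabla\cdot\mb E=0$,
$\|\mb E\|_2\le1$ and $\|f\|_2\le1$. Applying \eqref{stat} to $\mb E$,
we find $\<\mb J^n,\mb H\>\le a+1/8+1/T_n$. Thus the measures $\mb J^n$
have densities bounded in $L^2$. Along a subsequence, these densities
and the $\rho^n$ converge weakly in $L^2$ to some $\mb j$ and
$\rho\in\mc F$. Then $\mb J=\mb j\,du$ lies in $C$,
$\nabla\cdot\mb j=0$, and $\rho$ has mass $m$.

The left hand side of \eqref{stat} is convex and continuous on
$L^2\times L^2$, so the inequality passes to the weak limit. The Riesz
theorem, used as in Subsection~\ref{s:rate}, gives
$\mb j+\frac12\nabla\rho=\chi(\rho)\mb G$ for some $\mb G$ with
$\frac12\<\chi(\rho),|\mb G|^2\>\le a$. Hence $\rho\in H^1(\bb T^d)$ and
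$\int\mc L(\rho,\mb j+\frac12\nabla\rho)\,du\le a$.

It remains to make $\rho$ admissible in \eqref{U}. By the convexity of
$\mc L$, the profile $\rho_\epsilon=(1-\epsilon)\rho+\epsilon m$
satisfies
\begin{equation*}
\int_{\bb T^d}\!du\;\mc L(\rho_\epsilon,\mb j+\tfrac12\nabla\rho_\epsilon)
\;\le\;a+\epsilon\,\frac{\|\mb j\|_2^2}{2\chi(m)}\;.
\end{equation*}
The mollifications of $\rho_\epsilon$ are admissible, stay uniformly
away from $0$ and $1$, and converge to $\rho_\epsilon$ in $H^1$. So
$U_m(\mb J)$ is at most the left hand side. Letting $\epsilon\to0$, we
conclude that $\inf_CU_m\le a$.
\end{proof}

\end{document}
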